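\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Gluing pseudoholomorphic curves along branched covered cylinders
in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\op}{\operatorname}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\ev}{\op{ev}}
\newcommand{\hgt}{\op{ht}}
\newcommand{\inn}{{\op{in}}}
\newcommand{\out}{{\op{out}}}

\begin{document}
\maketitle

\begin{abstract}
Hutchings and Taubes counted the gluings of two index $1$
pseudoholomorphic curves in the symplectization of a contact
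3-manifold along branched covers of $\R$-invariant cylinders. We prove
such a gluing theorem in every dimension, for genus zero covers,
assuming that the almost complex structure is integrable near the
orbits over which branching can occur. No partition condition is
imposed on the $\R$-invariant components of the two curves. The
resulting ends of the index $2$ moduli space all have the same sign,
and their number is an explicit sum of determinants over tropical
curves. Already in dimension five this number is not determined by
Conley-Zehnder indices.

In dimension three we also replace the recursive definition of the
Hutchings-Taubes coefficients by a closed formula with positive terms.
This part needs no integrability.
\end{abstract}

\tableofcontents

\section{Statement of the gluing theorem}

\subsection{Curves in symplectizations, and flat orbits}
\label{sec:setup}

Let $Y$ be a closed manifold of dimension $2n+1\ge3$. Let $\lambda$ be
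a contact form on $Y$ whose Reeb orbits are all nondegenerate, with
kernel $\xi$ and Reeb vector field $R$. Write $s$ for the $\R$
coordinate on $\R\times Y$. An almost complex structure $J$ on
$\R\times Y$ is \emph{admissible} if it is translation invariant, sends
$\partial_s$ to $R$, and restricts to a $d\lambda$-compatible complex
structure on $\xi$.

For lists $\alpha,\beta$ of Reeb orbits, $\mc{M}(\alpha,\beta)$ denotes
the space of $J$-holomorphic curves $u:C\to\R\times Y$, possibly
disconnected, with positive ends at $\alpha$ and negative ends at
$\beta$. The ends are labeled and asymptotically marked. With
trivializations of $\xi$ over the orbits understood, the index is
\[
\op{ind}(u)=(n-2)\chi(C)+2c_1(u^*\xi)
+\sum\op{CZ}(\alpha_i)-\sum\op{CZ}(\beta_j).
\]

\begin{definition}
An embedded Reeb orbit $\gamma$ is \emph{flat} if $J$ is integrable in
a neighborhood of $\R\times\gamma$.
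\end{definition}

\begin{lemma}
\label{lem:coords}
Let $\gamma$ be flat, with period $2\pi/\omega$. There are irrational
numbers $\theta_1,\ldots,\theta_n$ and holomorphic coordinates $(Z,W)$
identifying a neighborhood of $\R\times\gamma$ with a tube
\[
\{(Z,W)\in\C^*\times\C^n \;:\;
|w_j|:=|W_j||Z|^{-\theta_j}<\varepsilon_0\text{ for all }j\},
\]
in which translation by $r$ is
$(Z,W_j)\mapsto(e^{\omega r}Z,e^{\omega r\theta_j}W_j)$.
\end{lemma}

\begin{proof}
Rescale so that $\omega=1$. The fields $\partial_s$ and $R$ generate a
local holomorphic $\C$-action. Flowing a holomorphic transversal gives
coordinates $(z,w)$ on the universal cover of a neighborhood. In these
coordinates $s=\op{Re}z+k(w)$, and the deck transformation is
$(z,w)\mapsto(z+2\pi i+g(w),\phi(w))$ with $g(0)=0$. The map $\phi$
preserves the K\"ahler form $d\lambda=-d(dk\circ J)$. It therefore lies
in a compact group of biholomorphisms fixing $0$, and by Bochner's
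linearization theorem we may assume that
$\phi(w)_j=e^{-2\pi i\theta_j}w_j$. Nondegeneracy makes each $\theta_j$
irrational.

The function $k$ differs from its average over the closure of the group
generated by $\phi$ by a pluriharmonic function $\op{Re}h$. After
replacing $z$ by $z+h(w)$, the function $k$ is $\phi$-invariant. Then
$\op{Re}g=0$, so $g=0$. Take $Z=e^z$ and $W_j=e^{\theta_jz}w_j$.
\end{proof}

In these coordinates $\op{CZ}(\gamma^m)=\sum_j(2\floor{m\theta_j}+1)$.
The orbits of an irrational ellipsoid are flat for the standard complex
structure. More generally, if the linearized return map of $\gamma$ is
conjugate to a unitary matrix, then $\gamma$ becomes flat for a suitable
$J$ once $\lambda$ is replaced near $\gamma$ by its quadratic model.
Such replacements are used in \cite{taubes} and \cite[\S3.1]{bh}.

From now on we fix finitely many flat orbits, with disjoint closed tubes
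around them, and the word ``flat'' refers to these orbits. We consider
the admissible $J$ that agree with the given integrable structure on the
tubes. ``Generic'' means belonging to a suitable residual set of such
$J$.

Fix coherent orientations \cite{bm}. These involve a choice for each
Reeb orbit. For a cover of a flat orbit we choose the complex
orientation of a complex linear capping operator. Then reordering or
re-marking ends at such orbits does not change signs, and complex linear
operators with ends at such orbits carry their complex orientation. An
unobstructed index $1$ curve $u$ has a sign $\epsilon(u)$. As in
\cite{ht1}, conventions are such that an ordinary gluing of $u_+$ and
$u_-$ along identical lists of orbits is an end of sign
$\epsilon(u_+)\epsilon(u_-)$.

\subsection{The gluing problem}

\begin{definition}
A \emph{gluing pair} consists of $u_+\in\mc{M}(\alpha_+,\beta_+)$ and
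$u_-\in\mc{M}(\beta_-,\alpha_-)$ such that:
\begin{description}
\item{(a)} Each of $u_\pm$ has index $1$. It has one component that is
not $\R$-invariant, which is immersed and somewhere injective. Its other
components are unbranched covers of $\R$-invariant cylinders.
\item{(b)} Each embedded orbit $\gamma$ is covered with the same total
multiplicity $M_\gamma$ by $\beta_+$ and by $\beta_-$.
\item{(c)} If $M_\gamma\ge2$ then $\gamma$ is flat.
\end{description}
We list the orbits with $M_\gamma=1$ in the same order in $\beta_+$ and
$\beta_-$.
\end{definition}

\begin{definition}
\label{def:G}
For $\delta>0$, let $\mc{G}_\delta$ be the set of index $2$ curves in
$\mc{M}(\alpha_+,\alpha_-)$ that can be cut along circles into pieces
$C_+,C_0,C_-$ as follows.
\begin{description}
\item{(i)} $C_\pm$ is the translate by $R_\pm$ of the graph of a normal
section, of size less than $\delta$, over the part of $u_\pm$ where
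$\pm s\ge-1/\delta$. Here $R_+-R_->2/\delta$, and the labels and
markings of the ends are those of $u_\pm$.
\item{(ii)} $C_0$ is compact, joins $C_+$ to $C_-$, and lies within
distance $\delta$ of the cylinders $\R\times\gamma$ with $M_\gamma>0$.
\item{(iii)} Every component of $C_0$ has genus zero. No component of
the curve covers an $\R$-invariant cylinder with branch points.
\end{description}
\end{definition}

This is \cite[Def.~1.10]{ht1} with (iii) added. In the setting of that
paper, (iii) follows from an index calculation and the partition
condition \cite[Def.~1.9(d)]{ht1}, which we do not assume. In any
dimension, the genus condition holds for all curves of genus zero.

\subsection{The main theorem}

\begin{theorem}
\label{thm:main}
Let $n\ge1$, let $J$ be generic, and let $(u_+,u_-)$ be a gluing pair.
For every small $\delta>0$ there are $\delta'>0$ and an open set
$U\subset\mc{M}(\alpha_+,\alpha_-)/\R$, with
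$\mc{G}_{\delta'}/\R\subset U\subset\mc{G}_\delta/\R$, such that $U$ is
a disjoint union of exactly $\prod_\gamma c_\gamma$ half-lines. Each of
these is an end of the moduli space with sign
$\epsilon(u_+)\epsilon(u_-)$. In particular, the signed count of gluings
is
\begin{equation}
\label{eqn:main}
\#G(u_+,u_-)=\epsilon(u_+)\epsilon(u_-)\prod_\gamma c_\gamma .
\end{equation}
Here $c_\gamma=1$ if $M_\gamma\le1$. Otherwise $c_\gamma$ is the
nonnegative integer defined in \S\ref{sec:coeff}. It depends only on
$(\theta_1,\ldots,\theta_n)$ and on the multiplicities of the
$\R$-invariant and the other ends of $u_\pm$ at covers of $\gamma$.
\end{theorem}

\subsection{The gluing coefficients}
\label{sec:coeff}

\emph{End data} $S$ consist of a set $I$ with $N$ elements, a subset
$I_0$ with $N_0$ elements, and nonzero integers $m_i$ for $i\in I$ with
$\sum m_i=0$. The elements of $I_0$ are called \emph{fixed} ends and the
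others \emph{free} ends.

A gluing pair determines end data $S_\gamma$. Each negative end of $u_+$
at $\gamma^a$ gives an element with $m_i=a$, and each positive end of
$u_-$ at $\gamma^b$ gives an element with $m_i=-b$. An end is free if it
belongs to an $\R$-invariant component.

For $j=1,\ldots,n$ put
\[
v_{ij}:=\begin{cases}\ceil{m_i\theta_j},& i\in I_0,\\
\floor{m_i\theta_j},& i\notin I_0,\end{cases}
\qquad \kappa_j:=\sum_{i\in I}v_{ij},
\]
and for $i\in I_0$ put
\[
h_{ij}:=v_{ij}-m_i\theta_j\in(0,1),\qquad
\Lambda_{ij}:=h_{ij}/|m_i|.
\]
By the index formula, a connected genus zero cover of $\R\times\gamma$
with these ends has index $2d(S)$, where
\[
d(S):=N-2+\sum_j(\kappa_j+1)-nN_0 .
\]
Unlike in dimension three, $d(S)$ can be negative.

Suppose that $N\ge3$, $N_0\ge1$, $d(S)=0$, and all $\kappa_j\ge0$.
Consider trivalent trees $\Gamma$ whose leaves are labeled by $I$ and,
for each $j$, by $\kappa_j$ further labels ``of color $j$''. Let
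$e_0,\ldots,e_n$ be the standard basis of $\R^{n+1}$. Give the leaf $i$
the vector $(m_i,v_{i1},\ldots,v_{in})$, and give a leaf of color $j$
the vector $-e_j$. These vectors sum to zero. For an oriented edge $e$,
let $v(e)$ be the sum of the vectors of the leaves toward which $e$
points.

A \emph{placement} of $\Gamma$ assigns a point
$X(\nu)=(X_0,\ldots,X_n)$ to each internal vertex $\nu$, and a real
length $\ell(e)$ to each internal edge, so that
$X(\nu')-X(\nu)=\ell(e)v(e)$ when $e$ goes from $\nu$ to $\nu'$. It is
specified by the position of one vertex and by the lengths. Since
$d(S)=0$, these are $nN_0$ numbers. Let $\nu_i$ be the vertex adjacent
to the leaf $i$. Define a square rational matrix $M_\Gamma$ by
\[
M_\Gamma(X,\ell)_{ij}:=X_j(\nu_i)-\frac{v_{ij}}{m_i}X_0(\nu_i),
\qquad i\in I_0,\ 1\le j\le n.
\]
The equation $M_\Gamma(X,\ell)=-\Lambda$ says that the line containing
each fixed leaf passes through the point
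$\op{sign}(m_i)(1,\theta_1,\ldots,\theta_n)$.

A \emph{fork} is a vertex whose three branches all contain a leaf in
$I$. Choose $\eta\in\R^{nN_0}$ with entries linearly independent over
$\Q$. Call $\Gamma$ \emph{inner} if $M_\Gamma$ is invertible and the
solution of
\[
M_\Gamma(X,\ell)=-\Lambda-\tau\eta
\]
has all lengths positive for small $\tau>0$, and has $|X_0|<1$ at every
fork for $\tau=0$.

\begin{definition}
\label{def:c}
Under the above assumptions on $S$, define
\begin{equation}
\label{eqn:c}
c^\circ(S):=\frac{\prod_{i\in I}|m_i|}{\prod_j\kappa_j!}
\sum_{\Gamma\text{ inner}}|\det M_\Gamma| .
\end{equation}
If $N=2$, define $c^\circ(S):=|m_i|$. In all other cases define
$c^\circ(S):=0$. Finally,
\[
c_\gamma:=\sum\prod_k c^\circ(S_k),
\]
where the sum is over the unordered partitions of the ends of $S_\gamma$
into end data $S_k$.
\end{definition}

Proposition~\ref{prop:trop} will show that \eqref{eqn:c} is an integer
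independent of $\eta$.

\subsection{Dimension three, and examples}

Let $\theta$ be irrational. Let $a_1,\ldots,a_k$ and $b_1,\ldots,b_l$ be
positive integers with the same sum, such that
\begin{equation}
\label{eqn:kappa1}
\sum\ceil{a_i\theta}-\sum\floor{b_j\theta}=1 .
\end{equation}
In \cite[\S1.6]{ht1} a number
$f_\theta(a_1,\ldots,a_k\mid b_1,\ldots,b_l)$ is defined by a recursion,
which we recall in \S\ref{sec:closed}. The elliptic gluing coefficients
of that paper are sums of products of these numbers and of the
multiplicities of unbranched cylinders. In particular, when there are no
free ends, the coefficient $c_\theta(a\mid b)$ is $f_\theta(a\mid b)$
with the entries ordered so that
\begin{equation}
\label{eqn:order}
\ceil{a_i\theta}/a_i\text{ is nondecreasing},\qquad
\floor{b_j\theta}/b_j\text{ is nonincreasing}.
\end{equation}
The following theorem thus puts the main formula of \cite{ht1} in closed
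form, for every generic $J$.

\begin{theorem}
\label{thm:closed}
Assume \eqref{eqn:kappa1}. Put
$(m_1,\ldots,m_N):=(a_k,\ldots,a_1,-b_1,\ldots,-b_l)$ and
$h_i:=\ceil{m_i\theta}-m_i\theta$. For a tree $\mathsf t$ with vertex
set $\{1,\ldots,N\}$ and an edge $e=\{i<i'\}$, let $m(e)$ be the sum of
the $m$'s over the component of $\mathsf t\setminus e$ containing $i$.
Then
\begin{equation}
\label{eqn:closed}
f_\theta(a\mid b)=\sum_{\mathsf t}\;\prod_{i=1}^N
h_i^{\deg_{\mathsf t}(i)-1}\prod_{e\in\mathsf t}\max\{m(e),0\}.
\end{equation}
\end{theorem}

For instance, if $0<\theta<1/2$ then two trees contribute to
$c_\theta(2\mid1,1)$, and they give $(1-2\theta)+2\theta=1$.

The same numbers occur in higher dimensions.

\begin{proposition}
\label{prop:one}
Suppose that all ends of $S$ are fixed, that $\kappa_1=1$, and that
$\kappa_j=N-1$ for $j\ge2$. Then $c^\circ(S)=c_{\theta_1}(a\mid b)$,
where the $a_i$ and $-b_j$ are the positive and negative $m_i$.
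\end{proposition}

Up to renumbering the $\theta_j$, this covers all index zero data
without free ends when $n=1$ or $N=3$. With four ends something new
happens. In dimension three, $c_\theta$ depends only on the
Conley-Zehnder indices of the iterates $\gamma^m$ with $m\le M_\gamma$.
This fails in dimension five.

\begin{proposition}
\label{prop:example}
Let $n=2$, and let $S_\gamma$ consist of four fixed ends with
$(m_i)=(2,1,-2,-1)$. For $(\theta_1,\theta_2)$ near $(1/4,5/8)$,
\[
c_\gamma=\begin{cases}3,&2\theta_2-\theta_1>1,\\
2,&2\theta_2-\theta_1<1,\end{cases}
\]
although $\op{CZ}(\gamma)$, $\op{CZ}(\gamma^2)$ and $\op{CZ}(\gamma^3)$
are constant near this point.
\end{proposition}

\subsection{Earlier work and overview of the proof}

The result we extend is \cite[Thm.~1.13]{ht1}, whose analysis is carried
out in \cite{ht2}. It proves a formula of the shape \eqref{eqn:main} for
$n=1$, under the partition condition, and it requires no flatness. That
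theorem and its method have been applied and adapted, still in contact
dimension three, for example in \cite{ms,os}. Fabert \cite{fabert}
studied obstruction bundles over branched covers of orbit cylinders in
all dimensions, with the aim of counting the covers themselves. We know
of no earlier formula for these gluings when $n\ge2$.

Two restrictions remain in Theorem~\ref{thm:main}. We do not count
gluings along covers of positive genus, which can have index zero when
$n\ge2$. We also need flatness. Proposition~\ref{prop:example} shows
that the count is sensitive to the decay rates $\Lambda_{ij}$, and in
general such rates vary with $J$. We therefore expect that no formula
independent of $J$ exists without some hypothesis of this kind, but we
do not prove this.

We use no obstruction bundle. The part of a glued curve near a flat
orbit, which we call a neck, factors uniquely as a rational curve in
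$\C^*\times\C^n$ times a nonvanishing correction. In \S\ref{sec:model}
we count the rational curves that can occur. In \S\ref{sec:necks} we
show, using the Koebe distortion theorem, that each of them gives a
family of necks whose boundary values are $C^1$-close to those of
unbranched half-cylinders. The estimates are uniform even when the
branch points collide or drift apart. In \S\ref{sec:proof} each family
is then glued to $u_\pm$ exactly as an unbranched cylinder would be.
Finally \S\ref{sec:comb}, which is independent of \S\ref{sec:necks} and
\S\ref{sec:proof}, proves Theorem~\ref{thm:closed} and
Propositions~\ref{prop:one} and \ref{prop:example}.

Several of the ingredients are borrowed. Gluing by matching boundary
values follows the pattern of \cite{km}. Lemma~\ref{lem:generic} is
modeled on \cite[\S3]{ht2}. The tropical count is a variant of the
correspondence theorems of \cite{mikhalkin,ns}, and the sweeping
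argument in \S\ref{sec:sweep} is that of scattering diagrams \cite{gps}.
Formula \eqref{eqn:closed} was suggested by the commutation relations of
the operators $\mc{E}_r(z)$ of \cite{op} and by floor diagrams
\cite{brm}.

\section{Model curves}
\label{sec:model}

In this section and the next we work at a single orbit, and rescale $s$
so that $\omega=1$.

\subsection{The evaluation map}

Given end data $S$, let $\mc{H}$ be the space of isomorphism classes of
the following objects:
\begin{itemize}
\item a Riemann sphere $\Sigma$ with distinct points $x_i$, $i\in I$;
\item a rational function $Z$ on $\Sigma$ with divisor $-\sum m_ix_i$;
\item for each $i$, a local coordinate $y_i$ at $x_i$ with
$Z=y_i^{-m_i}$.
\end{itemize}
The choice of $y_i$ is an asymptotic marking. If $N=2$ then $\mc{H}$ has
$|m_i|$ points. If $N\ge3$ it is an unramified cover, of degree
$\prod|m_i|$, of a $\C^*$-bundle over $M_{0,N}$. A \emph{branch value}
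is the value of $Z$ at a critical point other than the $x_i$. The
\emph{height} $\hgt$ is the maximum of $|\log|Z||$ over the branch
values, and is $0$ if there are none.

Assume that $N_0\ge1$ and that all $\kappa_j\ge0$. A \emph{model curve}
is an element of $\mc{H}$ together with rational functions
$W_1,\ldots,W_n$, where $W_j$ is a section of
$\mc{O}(\sum_iv_{ij}x_i)$. This line bundle has degree $\kappa_j$, so
the model curves form a smooth variety $\mc{A}$ of pure dimension
$nN_0+d(S)$. Taking leading coefficients at the fixed ends defines
\[
\ev:\mc{A}\longrightarrow\C^{nN_0},\qquad
\ev_{ij}:=(y_i^{v_{ij}}W_j)(x_i).
\]

A fixed end of $u_\pm$ is given by $Z=y^{-m_i}$ and a Laurent series
\begin{equation}
\label{eqn:end}
W_j=y^{-v_{ij}}\big(p_{ij}+O(y^{-1})\big),\qquad y\to\infty,
\end{equation}
because $|w_j|=|W_j||y|^{m_i\theta_j}$ tends to zero. Translating
$u_\pm$ by $\pm T$ multiplies $p_{ij}$ by $e^{-T\Lambda_{ij}}$. We
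therefore study $\ev$ over the points
$e^{-T\Lambda}p:=(e^{-T\Lambda_{ij}}p_{ij})$ for large $T$.

\begin{lemma}
\label{lem:sheets}
Suppose $d(S)\le0$. There are a nonzero polynomial $Q_S$, divisible by
every coordinate, a constant $\varepsilon>0$, and an integer $k(S)$,
with the following property. If $Q_S(p^0)\neq0$, then there are a
polydisc $V$ about $p^0$ and a constant $r_0$ such that for all large
$T$:
\begin{description}
\item{(a)} $\ev^{-1}(e^{-T\Lambda}V)$ is a finite disjoint union of
sheets, each mapped biholomorphically onto $e^{-T\Lambda}V$. It is empty
if $d(S)<0$.
\item{(b)} On $k(S)$ of the sheets, which we call \emph{inner},
$\hgt<(1-\varepsilon)T$. On the others, $\hgt>T-r_0$.
\end{description}
\end{lemma}

\begin{proof}
Since $\dim\mc{A}\le nN_0$, there is a nonzero polynomial $P$, divisible
by every coordinate, such that $\ev$ is a finite unramified covering
over $\{P\neq0\}$. This covering is empty if $d(S)<0$. The image of a
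subvariety of smaller dimension lies in a hypersurface. So we may also
assume that over $\{P\ne0\}$ the $\sum\kappa_j$ zeroes of the sections
$W_j$ are distinct from each other and from the $x_i$.

Let $F_p(t)$ be the monic polynomial whose roots are the branch values
of all the points of $\ev^{-1}(p)$. Its coefficients are regular on
$\{P\ne0\}$, so they are polynomials in $p$ divided by powers of $P$.
Let $\mc{P}$ be the finite set consisting of $P$ and the nonzero
numerators. For $G\in\mc{P}$, let $o(G)$ be the least value of
$\mu\cdot\Lambda$ over the monomials $p^\mu$ of $G$, and let $G_0$ be
the sum of the terms attaining it. Set $Q_S:=\prod_{G\in\mc{P}}G_0$.

Choose $V$ so that $Q_S\neq0$ on its closure. Then
$|G(e^{-T\Lambda}p)|\asymp e^{-To(G)}$, uniformly for $p\in V$ and large
$T$. Taking $G=P$ proves (a).

At a root of a polynomial of fixed degree, the two largest terms have
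comparable size. Hence every root of $F_{e^{-T\Lambda}p}$ satisfies
\begin{equation}
\label{eqn:roots}
\log|t|=\varrho T+O(1),
\end{equation}
where $\varrho$ belongs to a finite set determined by the numbers
$o(G)$. Choose $\varepsilon$ so that this set has no element with
$1-2\varepsilon\le|\varrho|<1$. Then every model curve over
$e^{-T\Lambda}V$ satisfies one of the two inequalities in (b). For large
$T$ they are mutually exclusive, so by continuity each sheet satisfies
one of them throughout. For the same reason the number of inner sheets
is independent of $T$ and locally constant in $p^0$. It is therefore
constant on the connected set $\{Q_S\neq0\}$.
\end{proof}

\subsection{Counting inner sheets}

\begin{proposition}
\label{prop:trop}
$k(S)=c^\circ(S)$.
\end{proposition}

\begin{proof}
If $d(S)<0$, both sides vanish. If $N=2$, then $\ev$ is a linear
isomorphism over each of the $|m_i|$ points of $\mc{H}$, and the height
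is zero. So assume that $N\ge3$ and $d(S)=0$.

\emph{Step 1.} We first move to a generic direction. Consider the points
$p=e^{-T\Lambda-\sigma\eta}$ with $\sigma_0\le\sigma\le\tau T$, where
$\sigma_0$ is large and $\tau>0$ is small. On this connected region each
$G\in\mc{P}$ is dominated by one monomial, namely the monomial of $G_0$
with least $\mu\cdot\eta$. So $P(p)\ne0$, and \eqref{eqn:roots} holds
with error $O(\sigma)$ and with the same finite set of slopes $\varrho$.
If $\tau$ is small, no root has $|\log|t||=(1-\varepsilon)T$. Comparing
$\sigma=\sigma_0$ with $\sigma=\tau T$, we find that $k(S)$ is the
number of solutions of
\begin{equation}
\label{eqn:generic}
\ev=e^{-T(\Lambda+\tau\eta)}
\end{equation}
with $\hgt<(1-\varepsilon)T$, for large $T$. For small $\tau>0$ the
vector $\Lambda+\tau\eta$ also avoids any given finite collection of
proper rational subspaces.

\emph{Step 2.} We now find all solutions of \eqref{eqn:generic}. Label
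the zeroes of the $W_j$, which multiplies the count by
$\prod\kappa_j!$. A solution then determines a point of $M_{0,N'}$,
where $N'=N+\sum\kappa_j$.

Near a point of $\overline{M}_{0,N'}$ with dual tree $\Gamma$, smooth
curves are obtained by plumbing, with a small parameter $\zeta_e$ for
each internal edge. On the part of the curve corresponding to a vertex
$\nu$, the map $(Z,W)$ is a constant $g(\nu)\in(\C^*)^{n+1}$ times a map
that converges, away from the special points, as the curve degenerates.
The constants can be chosen so that $g(\nu')=g(\nu)\zeta_e^{-v(e)}$ when
$e$ goes from $\nu$ to $\nu'$. At a fixed end we have
\begin{equation}
\label{eqn:monomial}
\ev_{ij}=g_j(\nu_i)\,g_0(\nu_i)^{-v_{ij}/m_i}\cdot(\text{unit}).
\end{equation}
Here the root is specified by the marking, and the unit is holomorphic
and nonvanishing near the given point of $\overline{M}_{0,N'}$. Hence
\[
\log|\ev|=M_\Gamma(\log|g|,-\log|\zeta|)+O(1),
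\]
where $M_\Gamma$ is defined by the same formula even if $\Gamma$ is not
trivalent.

Suppose that a sequence of solutions with $T\to\infty$ converges in
$\overline{M}_{0,N'}$ to a curve with dual tree $\Gamma$. Then
$-\Lambda-\tau\eta$ lies in the image under $M_\Gamma$ of the cone of
placements with nonnegative lengths. By the last sentence of Step 1,
$\Gamma$ is trivalent, $M_\Gamma$ is invertible, and the corresponding
placement $(X,\ell)$ has positive lengths.

Conversely, let $\Gamma$ be such a tree. The position $g(\nu_0)$ of one
vertex and the $\zeta_e$ are coordinates on a complex torus, and the
markings define a cover of this torus of degree $\prod|m_i|$. If the
units in \eqref{eqn:monomial} are replaced by their values at $\zeta=0$,
then $\ev$ becomes a covering map of degree
$\prod|m_i|\cdot|\det M_\Gamma|$. All solutions near $\Gamma$, with or
without this replacement, satisfy
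\[
(\log|g|,-\log|\zeta|)=T(X,\ell)+O(1).
\]
So $\zeta$ is exponentially small, and in logarithmic coordinates the
replacement is a $C^1$-small change. By the inverse function theorem,
$\Gamma$ accounts for exactly $\prod|m_i|\cdot|\det M_\Gamma|$
solutions.

\emph{Step 3.} It remains to compute the heights of these solutions.
Forget the colored leaves, so that the remaining vertices are the forks.
On the long annulus or punctured disc corresponding to an edge with
nonzero first coordinate, $d\log Z$ has no zeroes beyond a bounded
distance from the forks. Remove these zero-free regions. Each remaining
piece $\Sigma'$ contains one or more forks, all with the same value of
$X_0$. On $\Sigma'$ we have $\log|Z|=TX_0+O(1)$, and by the
Poincar\'e-Hopf theorem $d\log Z$ has $-\chi(\Sigma')>0$ zeroes there.
Thus
\[
\hgt=T\max_{\text{forks}}|X_0|+O(1).
\]
We are free to decrease $\varepsilon$, and then $\tau$. As there are
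finitely many trees, the condition $\hgt<(1-\varepsilon)T$ then says
exactly that $\Gamma$ is inner.
\end{proof}

\section{Necks and their boundary values}
\label{sec:necks}

\subsection{Necks at a flat orbit}

Fix end data $S$ with $N_0\ge1$. Consider an element of $\mc{H}$ with
$\hgt<T$, and put
\[
\rho:=\exp\big((T-\hgt)/\max|m_i|\big).
\]
Near $x_i$ we undo the translation by $\pm T$, where $\pm$ is the sign
of $m_i$. That is, we replace $y_i$ by $e^{T/|m_i|}y_i$ and $W_j$ by
$e^{\mp T\theta_j}W_j$. The new coordinates $y_i$ map disjoint discs
$\Delta_i\subset\Sigma$ biholomorphically onto $\{|y|<\rho\}$, and
$|w_j|=|W_j||y_i|^{m_i\theta_j}$ on $\Delta_i$. For a model curve $A$,
the value of $y_i^{v_{ij}}W_j$ at $x_i$ is now $p_{ij}$, where
$p=e^{T\Lambda}\ev(A)$.

Let $\Sigma_T$ be obtained from $\Sigma$ by removing the free points
$x_i$, and the discs $\{|y_i|<1\}$ for $i\in I_0$. A \emph{neck} of type
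$S$ and length $T$ is such an element of $\mc{H}$, together with
holomorphic functions $W_1,\ldots,W_n$ on $\Sigma_T$, such that
$|w_j|\to0$ at the free punctures and the boundary values lie in
\[
E:=\bigoplus_{i\in I_0}L^2_{5/2}(\{|y_i|=1\},\C^n).
\]
The function $\log|w_j|$ is subharmonic, so $|w_j|$ attains its maximum
on the boundary.

Write $E=E_\inn\oplus E_\out$, where the $(i,j)$ component of $E_\inn$
is spanned by the powers $y_i^l$ with $l\le-v_{ij}$, and that of
$E_\out$ by the other powers. Denote the projections by $\Pi_\inn$ and
$\Pi_\out$. By \eqref{eqn:end}, $E_\inn$ consists of the boundary values
of half-cylinders asymptotic to covers of $\gamma$.

The following lemma is the source of all our uniform estimates. For each
$k\in I_0$, choose some $k'\in I\setminus\{k\}$.

\begin{lemma}
\label{lem:koebe}
Let $\rho\ge4$, and let $f\in L^2_{5/2}(\{|y_k|=1\})$ have only negative
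Fourier modes. There is a unique holomorphic function $F_k[f]$ on
$\Sigma\setminus\{|y_k|\le1\}$ such that $F_k[f](x_{k'})=0$ and
$F_k[f]-f$ extends holomorphically over $\Delta_k$. With an absolute
constant $C$,
\[
|F_k[f]-f|\le\frac{C\|f\|}{\rho}\ \text{ on }\{|y_k|\le\rho/2\},
\qquad
|F_k[f]|\le\frac{C\|f\|}{\rho}\ \text{ elsewhere}.
\]
\end{lemma}

\begin{proof}
Uniqueness is Liouville's theorem. Let $x$ be the global coordinate on
$\Sigma$ with $x(x_k)=0$, $x(x_{k'})=\infty$, and $dx/dy_k=1$ at $x_k$.
Define
\[
F_k[f](x):=\frac{1}{2\pi i}\oint_{|y_k|=1}\frac{f\,dx'}{x-x'} .
\]
Cauchy's formula shows that $F_k[f]-f$ extends over $\Delta_k$.

The function $x$ is univalent on $\{|y_k|<\rho\}$. By the Koebe
distortion theorem, $|x|$ and $|dx/dy_k|$ are bounded by an absolute
constant on $|y_k|=1$, while $|x|\ge2\rho/9$ outside the disc
$\{|y_k|<\rho/2\}$. This gives the second estimate for large $\rho$;
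for bounded $\rho$ it follows from the compactness of the family of
normalized univalent functions. On $|y_k|=\rho/2$ we also have
$|f|\le C\|f\|/\rho$, so the first estimate follows from the maximum
principle.
\end{proof}

\begin{proposition}
\label{prop:necks}
Suppose that $d(S)\le0$. Let $\phi^0\in E_\inn$ have the form
$\phi^0_{ij}=p^0_{ij}\,y_i^{-v_{ij}}\exp(f^0_{ij})$, where $p^0_{ij}\ne0$
and $f^0$ has only negative modes. If all $\kappa_j\ge0$, assume that
$Q_S(p^0)\neq0$.

Then there are a neighborhood $O=O_\inn\times O_\out$ of $\phi^0$ and a
constant $r$ such that the following holds for large $T$. The necks with
$\hgt\le T-r$ and with boundary value in $O$ form $c^\circ(S)$ disjoint
families. Taking boundary values maps each family bijectively onto the
graph of a holomorphic map
\[
K_T:O_\inn\longrightarrow O_\out .
\]
These maps depend continuously on $T$ and tend to zero in $C^1$ as
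$T\to\infty$. All of these necks have $\hgt<(1-\varepsilon)T$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We factor a neck whose boundary value is close to
$\phi^0$ and for which $\rho\ge4$. The function $W_j$ has winding number
$-v_{ij}$ on the circle $|y_i|=1$. At a free point $x_i$ it has a pole
of order at most $v_{ij}$. So as a section of $\mc{O}(\sum v_{ij}x_i)$
it has exactly $\kappa_j$ zeroes in the complement of the removed discs.
In particular there are no such necks unless all $\kappa_j\ge0$, which
we now assume.

Let $W^A_j$ be a global section with the same zeroes. The quotient
$W_j/W_j^A$ has winding number zero on each boundary circle of a planar
surface, so it has a holomorphic logarithm. Let $f_{ij}$ be the negative
Fourier part of $\log(y_i^{v_{ij}}W_j)$ on the $i^{th}$ circle. It is
also the negative part of $\log(W_j/W_j^A)$, because
$y_i^{v_{ij}}W^A_j$ is holomorphic and nonvanishing on $|y_i|\le1$.
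Therefore $\log(W_j/W^A_j)-\sum_kF_k[f_{kj}]$ extends over $\Sigma$ and
is constant. After rescaling $W^A_j$, we obtain a unique factorization
\begin{equation}
\label{eqn:factor}
W_j=W_j^A\exp\Big(\sum_{k\in I_0}F_k[f_{kj}]\Big),
\end{equation}
in which $A=(\Sigma,Z,W^A)$ is a model curve. Conversely, any $f$,
together with any model curve whose sections have no zeroes in the discs
$\{|y_i|\le1\}$ for $i\in I_0$, defines a neck by \eqref{eqn:factor}. By
Lemma~\ref{lem:koebe}, on the $i^{th}$ circle we have
\begin{equation}
\label{eqn:bv}
\log(y_i^{v_{ij}}W_j)=\log(y_i^{v_{ij}}W^A_j)+f_{ij}+\mc{E}_{ij},
\end{equation}
where $\mc{E}_{ij}$ is holomorphic on $|y_i|\le2$ and is $O(\|f\|/\rho)$
there.

\emph{Step 2.} We show that each inner sheet gives a graph. Take $V$ and
$r_0$ from Lemma~\ref{lem:sheets}. Let $A$ be the point of an inner
sheet with $e^{T\Lambda}\ev(A)=p\in V$. Then $\rho$ grows exponentially
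with $T$.

Fix $j$, and let $\mu$ be the maximum of $|W_j^A||Z|^{-\theta_j}$ on
$\Sigma_T$. For $i\in I_0$, the holomorphic function
$y_i^{v_{ij}}W^A_j$ is bounded on $\Delta_i$ by $\mu\rho^{h_{ij}}$. The
Schwarz lemma gives
\begin{equation}
\label{eqn:schwarz}
|y_i^{v_{ij}}W^A_j-p_{ij}|\le4\mu\rho^{h_{ij}-1}\qquad
\text{on }|y_i|\le2.
\end{equation}
The maximum $\mu$ is attained on one of the circles $|y_i|=1$, and
$h_{ij}<1$. Hence \eqref{eqn:schwarz} implies that
$\mu\le2\max_i|p_{ij}|$ for large $T$. The right side of
\eqref{eqn:schwarz} therefore tends to zero. In particular $(A,f)$
defines a neck for every $f$.

The map $\Theta(p,f):=(p_{ij}y_i^{-v_{ij}}e^{f_{ij}})$ is a
biholomorphism from a neighborhood of $(p^0,f^0)$ to a neighborhood of
$\phi^0$ in $E_\inn$. Let $B$ be a small ball about $(p^0,f^0)$, such
that $p\in V$ on the doubled ball $2B$. Let $\Theta_T(p,f)$ be the
boundary value of the neck defined by $(A,f)$. It is holomorphic in
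$(p,f)$, because the sheet is a holomorphic family and $F_k$ is given by
a Cauchy integral. By \eqref{eqn:bv} and \eqref{eqn:schwarz},
$\Theta_T\to\Theta$ uniformly on $2B$. By the Cauchy estimates, the
convergence is $C^1$ on $B$. So for large $T$ the map $\Pi_\inn\Theta_T$
is injective on $B$, and its image contains a fixed neighborhood of
$\phi^0$. On this neighborhood put
$K_T:=\Pi_\out\Theta_T\circ(\Pi_\inn\Theta_T)^{-1}$. Since $\Theta$
takes values in $E_\inn$, we have $K_T\to0$ in $C^1$.

\emph{Step 3.} We show that there are no other necks. Consider a neck
with boundary value in $O$ and $\hgt\le T-r$. Factor it as in Step 1,
and put $p:=e^{T\Lambda}\ev(A)$. Averaging \eqref{eqn:bv} over the
circle shows that $\log p_{ij}$ differs from the mean of
$\log(y_i^{v_{ij}}W_j)$ by $O(\|f\|/\rho)$. If $O$ is small and $r$ is
large, it follows that $(p,f)\in B$. If also $r\ge r_0$, then
Lemma~\ref{lem:sheets} shows that $A$ lies on an inner sheet. There are
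$c^\circ(S)$ inner sheets by Proposition~\ref{prop:trop}. They give
disjoint families because the factorization is unique.
\end{proof}

\subsection{Ordinary necks}

At an orbit with $M_\gamma=1$ we only need the usual description of long
cylinders, which we recall in the same language; compare \cite{hwz}. A
holomorphic cylinder of degree one that stays close to $\R\times\gamma$
is the graph of a section $w$ of $\gamma^*\xi$ satisfying
\[
\partial_sw+Lw+\mathfrak r(t,w,\partial_tw)=0.
\]
Here $L$ is the asymptotic operator, which is invertible, and
$\mathfrak r$ vanishes to second order. On $[-T,T]\times S^1$, let $E$
be the space of $L^2_{5/2}$ boundary values. Split it by the spectrum of
$L$, so that $E_\inn$ consists of the modes that decay into the
cylinder.

\begin{lemma}
\label{lem:ordinary}
The small solutions on $[-T,T]\times S^1$ correspond bijectively, by
taking boundary values, to the graph of a smooth map $K_T$ from a fixed
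neighborhood of $0$ in $E_\inn$ to $E_\out$. As $T\to\infty$, the maps
$K_T$ converge in $C^1$ to a map $K_\infty$, whose graph consists of the
boundary values of pairs of small half-infinite solutions.
\end{lemma}

\begin{proof}
By separation of variables, the map
$w\mapsto(\partial_sw+Lw,\Pi_\inn w|_\partial)$ is an isomorphism
$L^2_3\to L^2_2\oplus E_\inn$, with inverse bounded independently of
$T$. This remains true with the weight $e^{\sigma(T-|s|)}$ for small
$\sigma>0$, and on half-infinite cylinders. Solutions that are
$C^0$-small decay exponentially, so they are small in these norms. The
inverse function theorem gives $K_T$ and $K_\infty$. It also shows that
the solutions, and their derivatives with respect to the boundary data,
are $O(e^{-\sigma T})$ near $s=0$. Cutting off there and applying the
bounded inverse gives $\|K_T-K_\infty\|_{C^1}=O(e^{-\sigma T})$.
\end{proof}

\section{Proof of the gluing theorem}
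\label{sec:proof}

\subsection{Generic leading coefficients}

\begin{lemma}
\label{lem:generic}
For generic $J$, somewhere injective curves that are not $\R$-invariant
are unobstructed. Moreover, for each gluing pair and for a dense set of
pairs of translations of $u_+$ and $u_-$, the leading coefficients
$p_{ij}$ in \eqref{eqn:end} are nonzero, and $Q_S(p)\neq0$ for every
subset $S$ of any $S_\gamma$ for which $Q_S$ is defined.
\end{lemma}

\begin{proof}
The only Reeb orbits in a tube are the covers of its core. So a curve
contained in a tube has $\int d\lambda=0$ and is $\R$-invariant. Every
other connected somewhere injective curve $u$ therefore has an open set
of points outside the tubes at which its projection to $Y$ is injective
and immersed. The argument of \cite{dragnev} shows that a solution of
the adjoint linearized equation that annihilates all our variations of
$J$ vanishes on an open set. By unique continuation it is zero. This
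proves the first assertion.

This argument does not depend on the growth of the solution along the
ends. Let $u$ be immersed. On an end at a flat orbit, the normal
deformation operator is $\overline\partial$ in each coordinate $W_j$.
Choose exponential weights, one for each end and each $j$, that just
exclude the monomials $y^{-v_{ij}}$. The operator is still Fredholm, and
together with the variations of $J$ it is still surjective. So a cutoff
of any combination of these monomials can be corrected to a tangent
vector to the universal moduli space, without changing its leading
coefficients. Thus $p$ is a submersion on the universal moduli space.
The same holds for pairs of curves that are not translates of each
other.

The zero set of a nonzero complex polynomial is a finite union of
submanifolds of real codimension at least $2$. Apply the Sard-Smale
theorem to each of these, for the coordinate functions and for the
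countably many $Q_S$. If the index $1$ components of $u_\pm$ are not
translates of each other, then each polynomial vanishes at only
countably many points of the two-dimensional family of translates. If
they are translates of a single curve, then it does not vanish at all on
the one-dimensional family of translates of that curve. In either case
the polynomial is a real analytic function of the two translation
parameters that is not identically zero. It is therefore nonzero on an
open dense set.
\end{proof}

\subsection{Matching the pieces}

If $M_\gamma=1$ and one of the two ends at $\gamma$ is free, there is
nothing to glue at $\gamma$, and we disregard this orbit. We refer to
the remaining orbits with $M_\gamma=1$ as ordinary. Translate $u_+$ far
up and $u_-$ far down, so that the conclusions of
Lemma~\ref{lem:generic} hold. Cut each fixed end along the circle
$|Z|=1$, or along $s=0$ at an ordinary orbit. We may assume that the
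discarded half-cylinders are small graphs, and that $y^{v_{ij}}W_j\neq0$
on them when $M_\gamma\ge2$.

Let $b^0$ denote what remains of the two index $1$ components. Near the
cut circles we use the fibers of the projection to $\R\times\gamma$ as
normal directions. Let $\mc{B}$ be the space of $J$-holomorphic graphs
of small $L^2_3$ normal sections over $b^0$, with no boundary condition.
This is a Hilbert manifold, since $u_\pm$ are unobstructed. Now let $E$
be the sum of the boundary spaces of \S\ref{sec:necks} over all the
orbits, and let $\op{res}:\mc{B}\to E$ be the restriction map. Extend
$K_\infty$ by zero on the circles at orbits with $M_\gamma\ge2$.

The solutions $b\in\mc{B}$ of
\begin{equation}
\label{eqn:infty}
\Pi_\out\op{res}(b)=K_\infty(\Pi_\inn\op{res}(b))
\end{equation}
are the curves that extend over the discarded half-cylinders. Near $b^0$
these are the translates of $u_+$ and $u_-$. The linearization of
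\eqref{eqn:infty} at $b^0$ is surjective onto $E_\out$. Indeed, extend a
given element of $E_\out$ to a section $\psi_0$ over $b^0$ that solves
the linearized equation near the boundary. Since $u_\pm$ are
unobstructed, the error made by $\psi_0$ can be cancelled by a decaying
section over the complete curves. The boundary value of that section is
tangent to the graph of $K_\infty$.

Choose small codimension two discs in $Y$ transverse to the projections
of the two components of $b^0$. Let $\ell_\pm:\mc{B}\to\R$ record the
$s$ coordinates of the corresponding intersection points, normalized so
that $\ell_\pm(b^0)=0$. Translation of the $\pm$ component by $r$ adds
$r$ to $\ell_\pm$. So on the slice $\mc{B}_0:=\{\ell_+=\ell_-=0\}$, the
point $b^0$ is a nondegenerate solution of \eqref{eqn:infty}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, apart from signs]
\emph{Step 1.} We construct the ends. For each $\gamma$ with
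$M_\gamma\ge2$, choose a partition of $S_\gamma$ into end data $S_k$
with $c^\circ(S_k)\ne0$. For each $S_k$ with a fixed end, choose one of
the families in Proposition~\ref{prop:necks}, with length $\omega T$.
For each $S_k$ without fixed ends, choose one of the $c^\circ(S_k)$
marked unbranched cylinders. The total number of choices is
$\prod_\gamma c_\gamma$.

Together with Lemma~\ref{lem:ordinary}, a choice determines maps $K_T$
that converge to $K_\infty$ in $C^1$. By the implicit function theorem,
for large $T$ the equation
\begin{equation}
\label{eqn:match}
\Pi_\out\op{res}(b)=K_T(\Pi_\inn\op{res}(b))
\end{equation}
has a unique solution $b_T$ in a fixed neighborhood of $b^0$ in
$\mc{B}_0$. This solution is continuous in $T$ and tends to $b^0$.
Translate its two components by $\pm T$, and attach the necks with the
same boundary values. The necks lie in the tubes by the maximum
principle. We obtain a $J$-holomorphic curve $u_T$, which has index $2$
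because every $d(S_k)$ is zero.

On each annulus $1\le|y_i|\le\text{const}$, the necks are bounded and
their boundary values converge. So they converge there to the ends of
$u_\pm$. The maximum principle then makes $|w_j|$ small on the rest of
each neck. Since $\hgt<(1-\varepsilon)\omega T$, the distance from the
branch points to the cut circles tends to infinity. Ordinary necks decay
exponentially. Hence for each $\delta$ we have $u_T\in\mc{G}_\delta$
when $T$ is large.

\emph{Step 2.} We show that if $\delta$ is small, then every
$u\in\mc{G}_\delta$ is a translate of some $u_T$. There are a
translation of $u$ and a number $T=(R_+-R_-)/2+O(\delta)$ for which the
parts of $u$ over $b^0$, translated by $\mp T$, satisfy $\ell_\pm=0$. By
elliptic estimates, and the exponential decay of small solutions along
the ends, these parts define an element $b\in\mc{B}_0$ close to $b^0$.

Consider a component of the rest of $u$ at an orbit with
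$M_\gamma\ge2$. It has genus zero. Attaching discs to its boundary
circles extends $Z$ to a rational function, and the markings of $u_\pm$
make it an element of $\mc{H}$ for some subset $S_k$ of $S_\gamma$. If
$S_k$ has no fixed end, then $W=0$ by the maximum principle, and by
Definition~\ref{def:G}(iii) the component is an unbranched cylinder.
Otherwise it is a neck whose boundary value is close to that of $u_\pm$.
Its branch points all lie in $C_0$, so $\hgt\le\omega T-r$ when $\delta$
is small.

Proposition~\ref{prop:necks} now rules out $d(S_k)<0$. On the other
hand, additivity of the index gives
\[
2=\op{ind}(u_+)+\op{ind}(u_-)+2\sum d(S_k).
\]
Thus every $d(S_k)$ is zero, and each neck belongs to one of the
families of Proposition~\ref{prop:necks}. The components at ordinary
orbits are described by Lemma~\ref{lem:ordinary}. So $b$ solves
\eqref{eqn:match} for one of the choices in Step 1, and $b=b_T$.

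\emph{Step 3.} The index $1$ components of $u_\pm$ are somewhere
injective, so $T$, $b$ and the marked necks are determined by the curve
modulo translation, and depend continuously on it. The curves $u_T$ with
$T>T_1$ therefore form $\prod c_\gamma$ disjoint embedded half-lines in
$\mc{M}(\alpha_+,\alpha_-)/\R$, which leave every compact set. By Step 2
their union $U$ is open and contains $\mc{G}_{\delta'}/\R$ for small
$\delta'$. By Step 1 it is contained in $\mc{G}_\delta/\R$ if $T_1$ is
large.
\end{proof}

\subsection{Signs}

It remains to find the sign of the end traced out by $u_T$. Cut the
linearized problem for $u_T$ along the circles at the orbits with
$M_\gamma\ge2$. Leave the ordinary necks attached to the outer part. We
include variations of the complex structure of the domain. On the
immersed outer part the tangential deformations form a complex linear
problem, so only normal deformations affect signs there.

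For $t\in[0,1]$, couple a deformation $\psi$ of the outer part to a
deformation $\psi'$ of the necks by the conditions
\[
\Pi_\out\psi=t\,\Pi_\out\psi',\qquad \Pi_\inn\psi'=t\,\Pi_\inn\psi .
\]
This is a path of Fredholm problems. At $t=1$ it is the deformation
problem of $u_T$. At $t=0$ it is the direct sum of the problems for the
outer part and for the necks, with spectral boundary conditions; these
are equivalent to the problems with half-infinite cylinders attached.
Varying $t$ has the same effect on the coupling as stretching the cut
circles. So the identification of determinant lines along this path is
the linear gluing isomorphism, which respects coherent orientations.

The problem for a neck is complex linear, since $J$ is integrable on the
tube, and it has index $2d(S_k)=0$. It is also injective. Indeed, the
factorization \eqref{eqn:factor} identifies first order deformations of
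the neck with variations of $(p,f)$, and $\Pi_\inn\Theta_T$ has
invertible derivative. An unbranched cylinder without fixed ends is
rigid as well. So each of these problems is invertible, and its coherent
orientation, being the complex one, is the canonical orientation of an
invertible operator.

Solving for $\psi'$ reduces the coupled problem to the linearization of
\eqref{eqn:match} on $\mc{B}$, with $dK_T$ multiplied by $t^2$ on the
circles in question. On those circles $dK_T\to0$. Hence for large $T$
and all $t$, the problem is surjective and $(d\ell_+,d\ell_-)$ is an
isomorphism on its kernel. The orientation of the moduli space at $u_T$,
read in the coordinates $(\ell_+,\ell_-)$, is therefore the same as for
an ordinary gluing of $u_+$ and $u_-$. So the end has sign
$\epsilon(u_+)\epsilon(u_-)$. This completes the proof of
Theorem~\ref{thm:main}. \qed

\section{Combinatorics of the gluing coefficients}
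\label{sec:comb}

\subsection{The closed formula}
\label{sec:closed}

Consider an ordered list of vectors $(m_i,h_i)$ with $\sum m_i=0$ and
$h_i>0$. Let $\Phi$ denote the right side of \eqref{eqn:closed} for this
list. For a list with a single vector, $\Phi=1/h_1$. If $N\ge2$ then
\begin{equation}
\label{eqn:vanish}
\Phi=0\quad\text{unless } m_1>0>m_N,
\end{equation}
because the numbers $m(e)$ over the edges at the first vertex sum to
$m_1$, and over those at the last vertex they sum to $-m_N$.

\begin{lemma}
\label{lem:commute}
For adjacent entries $v=(m,h)$ and $v'=(m',h')$,
\[
\Phi(\ldots,v,v',\ldots)=\Phi(\ldots,v',v,\ldots)
+(mh'-m'h)\,\Phi(\ldots,v+v',\ldots).
\]
\end{lemma}

\begin{proof}
Exchanging $v$ and $v'$ affects only the trees containing the edge $e$
that joins them, and there it changes the sign of $m(e)$. So the
difference of the first two terms is the sum over these trees with the
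factor $\max\{m(e),0\}$ replaced by $m(e)$.

Contract $e$. Suppose that the new vertex has $q$ edges, and for each of
them let $\mu_a$ be the sum of the $m$'s on the side containing the new
vertex. Then $\sum\mu_a=m+m'$. The trees with a given contraction
correspond to the subsets $A$ of these edges that are attached to $v$.
The factors involving $v$, $v'$ and $e$ add up to
\begin{align*}
\sum_Ah^{|A|}h'^{\,q-|A|}\Big(m-\sum_{a\in A}\mu_a\Big)
&=m(h+h')^q-(m+m')h(h+h')^{q-1}\\
&=(mh'-m'h)(h+h')^{q-1}.
\end{align*}
All other factors are those of the contracted tree.
\end{proof}

The recursion of \cite[\S1.6]{ht1} is as follows. Put
$\delta_\theta(a,b):=b\ceil{a\theta}-a\floor{b\theta}$ and
$f_\theta(\,\mid\,):=1$. Then, under \eqref{eqn:kappa1},
\begin{equation}
\label{eqn:rec}
f_\theta(a\mid b)=\sum f_\theta(a_2,\ldots,a_k\mid b')
\prod_{r=1}^q\delta_\theta\Big(a_1-\sum_{j<r}b_{i_j},\,b_{i_r}\Big).
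\end{equation}
The sum is over $i_1<\cdots<i_q$ with
$\sum_{j<q}b_{i_j}<a_1\le\sum_{j\le q}b_{i_j}$. The list $b'$ is
obtained from $b$ by deleting $b_{i_1},\ldots,b_{i_{q-1}}$ and replacing
$b_{i_q}$ by $\sum_{j\le q}b_{i_j}-a_1$, which is omitted if it is zero.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Condition \eqref{eqn:kappa1} says that $\sum h_i=1$. So the sum $(m,h)$
of any nonempty proper subset of the vectors has $0<h<1$. Since
$h\equiv-m\theta$ modulo $1$, it follows that $m\neq0$ and
$h=\ceil{m\theta}-m\theta$. For two such vectors with $m=a>0$ and
$m'=-b<0$, we have $mh'-m'h=\delta_\theta(a,b)$.

Use Lemma~\ref{lem:commute} to move the vector of $a_1$ to the right. At
each step it either passes the next entry or absorbs it. Stop when its
first coordinate is no longer positive. The terms in which it reaches
the end of the list with positive first coordinate vanish by
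\eqref{eqn:vanish}. The remaining terms are exactly those of
\eqref{eqn:rec}. When everything has been absorbed, we are left with
$\Phi((0,1))=1$. The theorem follows by induction on $k$.
\end{proof}

\subsection{Comparison with the three-dimensional coefficients}
\label{sec:sweep}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
A section of a line bundle of degree $N-1$ on $\Sigma$ is determined by
its values at the $N$ points $x_i$, and these values are arbitrary. So
the functions $W_j$ with $j\ge2$ impose no condition on a model curve.
By Proposition~\ref{prop:trop} we may therefore assume that $n=1$. The
case $N=2$ is clear, so let $N\ge3$.

Apply the shear $X_1\mapsto X_1-\theta X_0$. The leaf $i$ now has vector
$(m_i,h_i)$, and for $\tau=0$ its line passes through
$(\op{sign}m_i,0)$. Orient $\Gamma$ toward its one colored leaf. Then
all edges point downward. A placement with positive lengths describes
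particles that descend along the $N$ given lines and merge in pairs,
adding their vectors, until one particle is left.

We claim that $\prod|m_i|\cdot|\det M_\Gamma|$ is the product of
$|mh'-m'h|$ over the mergers. After multiplying the $i^{th}$ row of
$M_\Gamma$ by $m_i$, that row is the moment $m_iX_1-h_iX_0$. Moments are
constant along edges and add at mergers. At a vertex joining two leaves,
replace the two rows by their sum and one of them. Only the latter row
depends on the length of the outgoing edge, and its coefficient is
$\pm(mh'-m'h)$. The claim follows by induction, the case of a single
vertex being immediate.

Next we identify the inner trees. The rightmost vertex has an edge
pointing to the right, which must be a leaf with $m_i>0$. The same holds
on the left, with $m_i<0$. So if all vertices are below the level
$X_1=0$ when $\tau=0$, then they all have $|X_0|<1$. If not, the highest
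vertex joins two leaves with $m_i$ of the same sign, and for $\tau=0$ it
is a fork at $(\pm1,0)$. Thus $\Gamma$ is inner exactly when all its
mergers occur below a level $X_1=-\varepsilon'$, where
$0<\tau\ll\varepsilon'\ll1$.

For each lower level, form the following sum over all possible histories
of mergers between the level $-\varepsilon'$ and that level. Multiply
the product of the weights $|mh'-m'h|$ of the mergers by $\Phi$ of the
list of surviving particles, read from right to left. By the choice of
$\eta$, particles meet only two at a time. When $v$ on the right meets
$v'$ on the left, $mh'-m'h>0$, and the two either cross or merge. By
Lemma~\ref{lem:commute}, the sum does not depend on the level.

At the level $-\varepsilon'$ the particles are in the order
$(a_k,\ldots,a_1,-b_1,\ldots,-b_l)$ of \eqref{eqn:order}. So the sum is
$c_\theta(a\mid b)$ by Theorem~\ref{thm:closed}. At a very low level the
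particles are ordered by increasing $m/h$. By \eqref{eqn:vanish}, only
the histories with a single survivor contribute there, and the sum is
$c^\circ(S)$.
\end{proof}

\subsection{The example in dimension five}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The partition into two cylinders contributes $2\cdot1=2$ to $c_\gamma$.
The only other term is $c^\circ(S_\gamma)$, which we compute as
$k(S_\gamma)$. We have $(v_{i1})=(1,1,0,0)$ and $(v_{i2})=(2,1,-1,0)$,
so $\kappa_1=\kappa_2=2$ and $d=0$.

Place the four marked points at $x=\infty,1,0,\mu$. A model curve has
\[
Z=\alpha^2\frac{x^2(x-\mu)}{x-1},\qquad
W_1=A+Bx+\frac{C}{x-1},\qquad
W_2=x\Big(A'+B'x+\frac{C'}{x-1}\Big).
\]
The markings are $y_1^{-1}\sim\alpha x$ and $y_3\sim\beta x$, where
$\beta^2=\alpha^2\mu$. Let $p_i$ and $q_i$ be the leading coefficients
of $W_1$ and $W_2$. Eliminating $A,\ldots,C'$ leaves the two equations
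\begin{equation}
\label{eqn:ex}
p_1\beta^2=\alpha(p_4-p_3+p_2\beta^2),\qquad
q_4\alpha^2=\beta^3\big(q_3+(q_1-q_2)\beta\big).
\end{equation}
Hence $\beta$ is a root of the quintic
\[
p_1^2q_4\beta=(p_4-p_3+p_2\beta^2)^2\big(q_3+(q_1-q_2)\beta\big).
\]
Over a generic ray, the quantities
$p_1,\ p_2,\ p_4-p_3,\ q_1-q_2,\ q_3,\ q_4$ decay exponentially in $T$
at the respective rates
\[
\tfrac12-\theta_1,\quad 1-\theta_1,\quad \theta_1,\quad
1-\theta_2,\quad \theta_2-\tfrac12,\quad \theta_2 .
\]
Put $b_1:=\frac12-\theta_1$ and $b_2:=\frac32-2\theta_2$. Both are close
to $\frac14$, and $b_1>b_2$ if and only if $2\theta_2-\theta_1>1$. When
$|\beta|$ is roughly $e^{T/4}$, the left side of the quintic is roughly
$e^{-7T/8}$, while the terms on the right are roughly $e^{-5T/8}$. By
Rouch\'e's theorem there are four roots with $|\beta|\asymp e^{b_1T}$
and one with $|\beta|\asymp e^{b_2T}$.

Write $|\alpha|\asymp e^{aT}$. For the first four roots, the second
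equation in \eqref{eqn:ex} gives
\[
2a=2-3\theta_1+\max\{b_1-b_2,0\},
\]
which is close to $\frac54$. For the fifth root, the first equation
gives
\[
2a=1-4\max\{b_1-b_2,0\}.
\]
In all cases $\mu\to0$. The critical points of $Z$ solve
$2x^2-(\mu+3)x+2\mu=0$, so the branch values are comparable to
$\alpha^2$ and $\alpha^2\mu^3=\beta^6/\alpha^4$. The first four
solutions are thus not inner. For the fifth,
$\log|\beta^6/\alpha^4|$ is roughly $-T/2$, so it is inner exactly when
$2a<1$, that is, when $b_1>b_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bh} E. Bao and K. Honda, \emph{Semi-global Kuranishi charts and
the definition of contact homology}, arXiv:1512.00580.

\bibitem{bm} F. Bourgeois and K. Mohnke, \emph{Coherent orientations in
symplectic field theory}, Math. Z. {\bf 248} (2004), 123--146.

\bibitem{brm} E. Brugall\'e and G. Mikhalkin, \emph{Enumeration of
curves via floor diagrams}, C. R. Math. Acad. Sci. Paris {\bf 345}
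(2007), 329--334.

\bibitem{dragnev} D. Dragnev, \emph{Fredholm theory and transversality
for noncompact pseudoholomorphic maps in symplectizations}, Comm. Pure
Appl. Math. {\bf 57} (2004), 726--763.

\bibitem{fabert} O. Fabert, \emph{Obstruction bundles over moduli spaces
with boundary and the action filtration in symplectic field theory},
Math. Z. {\bf 269} (2011), 325--372.

\bibitem{gps} M. Gross, R. Pandharipande and B. Siebert, \emph{The
tropical vertex}, Duke Math. J. {\bf 153} (2010), 297--362.

\bibitem{hwz} H. Hofer, K. Wysocki and E. Zehnder, \emph{Finite energy
cylinders of small area}, Ergodic Theory Dynam. Systems {\bf 22} (2002),
1451--1486.

\bibitem{ht1} M. Hutchings and C. H. Taubes, \emph{Gluing
pseudoholomorphic curves along branched covered cylinders I},
J. Symplectic Geom. {\bf 5} (2007), 43--137.

\bibitem{ht2} M. Hutchings and C. H. Taubes, \emph{Gluing
pseudoholomorphic curves along branched covered cylinders II},
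J. Symplectic Geom. {\bf 7} (2009), 29--133.

\bibitem{km} P. Kronheimer and T. Mrowka, \emph{Monopoles and
three-manifolds}, Cambridge University Press, 2007.

\bibitem{ms} D. McDuff and K. Siegel, \emph{Symplectic capacities,
unperturbed curves, and convex toric domains}, arXiv:2111.00515.

\bibitem{mikhalkin} G. Mikhalkin, \emph{Enumerative tropical algebraic
geometry in $\R^2$}, J. Amer. Math. Soc. {\bf 18} (2005), 313--377.

\bibitem{ns} T. Nishinou and B. Siebert, \emph{Toric degenerations of
toric varieties and tropical curves}, Duke Math. J. {\bf 135} (2006),
1--51.

\bibitem{op} A. Okounkov and R. Pandharipande, \emph{Gromov-Witten
theory, Hurwitz theory, and completed cycles}, Ann. of Math. {\bf 163}
(2006), 517--560.

\bibitem{os} A. K. de Oliveira and P. A. S. Salom\~ao, \emph{Cylindrical
contact homology for weakly convex contact forms in dimension three},
arXiv:2603.29352.

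\bibitem{taubes} C. H. Taubes, \emph{Embedded contact homology and
Seiberg-Witten Floer cohomology I}, Geom. Topol. {\bf 14} (2010),
2497--2581.

\end{thebibliography}
\end{document}
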